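\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CT}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of strong existence in linear elasticity]{A direct proof of strong existence for free\\ discontinuity problems in linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Friedrich, Labourie, and Stinson that quasiminimizers of the Griffith functional have an Ahlfors-regular crack, and of the resulting existence of strong minimizers. It covers $GSBD$ and topological quasiminimizers in every dimension. We deduce from slicing that a displacement with a small crack agrees with a Sobolev function outside a set of small volume. One comparison with an elastic equilibrium then yields the decay of the energy, with an explicit rate. Neither contradiction-compactness nor any of the known Korn inequalities and approximation theorems in $GSBD$ is used.
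\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of brittle fracture of {\sc Francfort and Marigo} \cite{FM}, a displacement $u\in GSBD^2(\Omega)$ of a body $\Omega\subset\R^N$ with elastic tensor $\CT$ carries the Griffith energy
\begin{equation}\label{eq:griffith}
\int_\Omega \CT e(u):e(u)\dd x+\HH(J_u),
\end{equation}
where $e(u)$ is the symmetrized gradient and the jump set $J_u$ represents the crack. A priori, $J_u$ may be dense in $\Omega$. For minimizers this is excluded by \emph{Ahlfors-regularity}, that is, by the estimate
\begin{equation}\label{eq:ahlfors}
C^{-1}r^{N-1}\le \HH\big(J_u\cap B(x_0,r)\big)\le Cr^{N-1}
\end{equation}
for all balls $B(x_0,r)\subset\Omega$ with $x_0\in\overline{J_u}$ and $r\le r_0$. The lower bound makes $J_u$ essentially closed, and so turns weak minimizers into strong ones.

For the Mumford--Shah functional, \eqref{eq:ahlfors} is due to {\sc De Giorgi et al.} \cite{DCL}. For \eqref{eq:griffith}, it was proved by {\sc Conti et al.} \cite{CFI} in the plane and by {\sc Chambolle et al.} \cite{CCI} in all dimensions. {\sc Friedrich, Labourie, and Stinson} \cite{FLS} extended it to \emph{quasiminimizers}, including those which are only compared with topological competitors in the sense of {\sc Bonnet} \cite{Bonnet}, and deduced strong existence for a wide class of fracture energies. Our purpose is to give a simpler proof of their two theorems, which are Theorems \ref{thm:af} and \ref{thm:strong} below.

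The proof in \cite{FLS}, on which recent work such as \cite{La,LLL} relies, has several layers. The Korn--Poincar\'e inequality of \cite{CCF} is used in \cite{CCI} to smooth a function with a small jump set, while increasing both terms of the energy by a factor $1+o(1)$ at most. This construction is adapted to closed cracks and applied to identify limits of quasiminimizers with vanishing crack. A decay estimate for the energy then follows by contradiction. Arguments without compactness exist for scalar problems, see for instance \cite{BL,David,DF}, but we know of none for \eqref{eq:griffith}.

We observe that a much cruder approximation suffices. Suppose that the crack has small area $m$ in the unit ball. All we need is a Sobolev function $v$ with $\|e(v)\|_{L^2}\le C\|e(u)\|_{L^2}$ which equals $u$ outside a set of \emph{volume} $Cm^{N/(N-1)}$. Inside a suitable sphere, we replace $u$ by the elastic equilibrium $w$ with the boundary values of $v$. The new crack is the trace of the exceptional set on the sphere. It has area $o(m)$ by Fubini's theorem, so no perimeter bound is required. The size of $C$ is irrelevant as well: by the Euler--Lagrange equation of $w$, the strain $e(v)$ enters the comparison only through an integral over the exceptional set.

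The existence of $v$ is a weak form of a theorem of {\sc Cagnetti et al.} \cite{CCS} (see \cite{CFIrep} for $N=2$), which builds on \cite{CCI} and also bounds the perimeter. We do not use that theorem, since the weak form has a short proof from slicing. This proof combines known ideas. Estimating $u$ along segments which miss the crack is the method of \cite{CCF}, and Lemma \ref{lem:affine} is a version in measure of the inequality found there. Interpolation on well-placed simplices appears in \cite{Ch,CFIrep}, and local approximations are glued by a partition of unity in \cite{CCI}. Adapting the covering to a superlevel set is borrowed from Lipschitz truncation, see \cite{AF} and, in $BD$, \cite{Eb}. Finally, the topological constraint is met by adding a piece of a sphere to the crack, as in {\sc Siaudeau} \cite{Si} and in \cite{FLS}. In our argument the competitor already contains this piece.

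Section \ref{sec:main} states the two theorems and reduces the second to the first. Section \ref{sec:density} contains the decay estimate and the density lower bound. The function $v$ is constructed in Section \ref{sec:approx}, which does not involve minimality.

\section{Main results}\label{sec:main}

\subsection{Notation and standard facts}
Throughout, $N\ge2$ and $\Omega\subset\R^N$ is open. Balls are open, $B_r:=B(0,r)$, $\omega_N:=|B_1|$, and $\sigma_{N-1}:=\HH(\partial B_1)$. A constant is \emph{universal} if it depends on $N$ alone. The tensor $\CT$ satisfies $\CT(\xi-\xi^T)=0$ and $\CT\xi:\xi\ge c_0|\xi+\xi^T|^2$ for all $\xi\in\R^{N\times N}$, with $c_0>0$. Only its quadratic form matters, so we take $\CT$ symmetric. For a field $\xi$ of symmetric matrices we write
\[
\|\xi\|_A^2:=\int_A\CT\xi:\xi\dd x .
\]
A \emph{rigid motion} is an affine map $a$ with $e(a)=0$, and $\odot$ is the symmetrized tensor product.

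Let $H$ be a half-space and $x\in\partial H$. A measurable function $u$ has \emph{approximate limit $b$ at $x$ in $H$} if $H\cap\{|u-b|>\kappa\}$ has Lebesgue density zero at $x$ for all $\kappa>0$. At a.e.\ $x$ this holds with $b=u(x)$. The set $J_u$ consists of the points at which $u$ has different approximate limits in two complementary half-spaces. It is $\HH$-negligible if $u$ is a Sobolev function. The space $GSBD^2(\Omega)$ consists of the functions $u\in GSBD(\Omega)$, see \cite{DM}, with $e(u)\in L^2$ and $\HH(J_u)<\infty$. Replacing $u$ in a ball $B\subset\subset\Omega$ by an element of $W^{1,2}(B;\R^N)$ preserves this class.

A \emph{pair} $(u,K)$ is formed by a relatively closed set $K\subset\Omega$ and a function $u\in W^{1,2}_{\rm loc}(\Omega\setminus K;\R^N)$. It has \emph{locally finite energy} if $\|e(u)\|_B+\HH(K\cap B)<\infty$ for all balls $B\subset\subset\Omega$. It is \emph{coral} if $\HH(K\cap B)>0$ for all balls $B$ centered on $K$. To treat both settings together, we call $(u,K)$ a \emph{configuration} if it is a pair with locally finite energy, or if $u\in GSBD^2_{\rm loc}(\Omega)$ and $K=J_u$.

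Besides textbook tools such as Vitali's covering lemma and the Hardy--Littlewood maximal theorem, we use the following facts.

\begin{enumerate}
\item[(F1)] \emph{Slicing.} Let $(u,K)$ be a configuration, $B\subset\subset\Omega$ a ball, and $\nu\in\mathbb S^{N-1}$. On almost every chord of $B$ which is parallel to $\nu$ and misses $K$, the function $u\cdot\nu$ has an absolutely continuous representative with derivative $e(u)\nu\cdot\nu$. Moreover, $e(u)=e(v)$ a.e.\ on $\{u=v\}$ for every $v\in W^{1,2}(B;\R^N)$. This is classical for pairs. For $GSBD$, see \cite[Definition 4.2, Theorems 8.1 and 9.1]{DM}.
\item[(F2)] \emph{Korn's inequality.} If $B$ is a ball and $v\in W^{1,2}(B;\R^N)$, there is a rigid motion $a$ with $\|v-a\|_{W^{1,2}(B)}\le C_B\|e(v)\|_{L^2(B)}$.
\item[(F3)] \emph{Elastic equilibria.} For such $B$ and $v$, the energy $\|e(\cdot)\|_B^2$ has a minimizer $w$ in $v+W^{1,2}_0(B;\R^N)$, and $|e(w)(x)|^2\le C\dist(x,\partial B)^{-N}\|e(w)\|_B^2$ for $x\in B$, with $C=C(N,\CT)$. This is the interior estimate for elliptic systems with constant coefficients \cite[Chapters 4 and 5]{GM}, combined with (F2).
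\item[(F4)] \emph{Densities.} If $K\subset\Omega$ is a Borel set of locally finite $\HH$-measure, then $\limsup_{r\to0}r^{1-N}\HH(K\cap B(x,r))$ is at least $2^{1-N}\omega_{N-1}$ at $\HH$-a.e.\ $x\in K$, and is zero at $\HH$-a.e.\ $x\in\Omega\setminus K$, see \cite[Section 2.9]{AFP}.
\end{enumerate}

\subsection{Quasiminimizers and Ahlfors-regularity}
The definitions are those of \cite{FLS}. A \emph{gauge} is a nondecreasing function $h\colon(0,\infty)\to[0,\infty]$ which is finite near $0$.

\begin{definition}[Competitors]
Let $(u,K)$ be a configuration and $B\subset\subset\Omega$ a ball.
\begin{enumerate}
\item[1)] In the $GSBD$ setting, a \emph{competitor} in $B$ is any $(v,L)$ with $v\in GSBD^2_{\rm loc}(\Omega)$, $\{v\ne u\}\subset\subset B$, and $L=J_v$.
\item[2)] In the setting of pairs, a \emph{(topological) competitor} in $B$ is a pair $(v,L)$ with $L\setminus B=K\setminus B$ and $v=u$ a.e.\ in $\Omega\setminus(K\cup B)$, such that any two points of $\Omega\setminus(K\cup B)$ which are connected in $\Omega\setminus L$ are connected in $\Omega\setminus K$.
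\end{enumerate}
\end{definition}

\begin{definition}[Quasiminimizers]
Let $M\ge1$ and let $h$ be a gauge. Assume that a configuration $(u,K)$ satisfies
\begin{equation}\label{eq:quasi}
\|e(u)\|_B^2+M^{-1}\HH(K\cap B)\le\|e(v)\|_{B\setminus L}^2+M\HH(L\cap B)+h(r)r^{N-1}
\end{equation}
for every ball $B=B(x_0,r)\subset\subset\Omega$ and every competitor $(v,L)$ in $B$. In the $GSBD$ setting, $u$ is then called a \emph{$GSBD$ $M$-quasiminimizer} with gauge $h$. If $(u,K)$ is a coral pair, it is called a \emph{topological $M$-quasiminimizer} with gauge $h$.
\end{definition}

Pairs which satisfy \eqref{eq:quasi} without the topological restriction on $L$ are a special case.

\begin{theorem}[{\cite[Theorem 2.3]{FLS}}]\label{thm:af}
Given $M\ge1$, there are $\eps_{\rm Ahlf}\in(0,1)$ and $C_{\rm Ahlf}\ge1$, depending only on $N$, $\CT$, $M$, with the following property. Let either $u$ be a $GSBD$ $M$-quasiminimizer and $K=J_u$, or $(u,K)$ be a topological $M$-quasiminimizer, with an arbitrary gauge $h$. Then
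\begin{equation}\label{eq:lower}
\HH\big(K\cap B(x_0,r)\big)\ge C_{\rm Ahlf}^{-1}\,r^{N-1}
\end{equation}
whenever $x_0\in\overline K$, $B(x_0,r)\subset\Omega$, and $h(r)\le\eps_{\rm Ahlf}$. In the $GSBD$ case, if $\limsup_{r\to0}h(r)<\eps_{\rm Ahlf}$, it follows that $\HH(\Omega\cap\overline{J_u}\setminus J_u)=0$.
\end{theorem}

The matching upper bound is elementary, see \eqref{eq:upper}.

\subsection{Application to general fracture energies}
Consider the functional
\begin{equation}\label{eq:general}
\int_\Omega f(x,e(u))\dd x+\int_{J_u}\psi(x,u^+,u^-,\nu_u)\dd\HH ,
\end{equation}
where $f\ge0$ and $\psi$ are Borel functions, $M^{-1}\le\psi\le M$, and $\psi(x,a,b,\nu)=\psi(x,b,a,-\nu)$. We assume that
\begin{equation}\label{eq:g}
|f(x,\xi)-\CT\xi:\xi|\le g(|\xi|^2)\qquad\text{for all }x\in\Omega,\ \xi\in\R^{N\times N}_{\rm sym},
\end{equation}
with $g\colon[0,\infty)\to[0,\infty)$ nondecreasing and $\int_1^\infty s^{-2}g(s)\dd s<\infty$. In the \emph{strong formulation}, one minimizes among pairs $(v,L)$ with locally finite energy, and the surface integral extends over $L$. Local minimality refers to perturbations with compact support in a ball.

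\begin{theorem}[{\cite[Theorem 2.7]{FLS}}]\label{thm:strong}
If $u\in GSBD^2(\Omega)$ is a (local) minimizer of \eqref{eq:general}, then \eqref{eq:ahlfors} holds for some $C$ and $r_0>0$, and $\HH(\Omega\cap\overline{J_u}\setminus J_u)=0$. Consequently, $(u,\Omega\cap\overline{J_u})$ is a (local) minimizer of the strong formulation.
\end{theorem}

\begin{proof}
Let $\Gamma(t):=\int_t^\infty s^{-2}g(s)\dd s$. Monotonicity of $g$ gives $g(t)\le t\,\Gamma(t)$. Taking $t=\max\{s,1/r\}$, we get
\[
g(s)\le\Gamma(1/r)\,(s+1/r)\qquad\text{for all }s\ge0,\ r>0 .
\]
Hence, by \eqref{eq:g} and minimality, every competitor $v$ in $B=B(x_0,r)\subset\subset\Omega$ satisfies
\begin{equation}\label{eq:min}
\begin{split}
\|e(u)\|_B^2+M^{-1}\HH(J_u\cap B)&\le\|e(v)\|_B^2+M\HH(J_v\cap B)\\
&\quad+\kappa(r)\big(\|e(u)\|_B^2+\|e(v)\|_B^2+2r^{N-1}\big),
\end{split}
\end{equation}
where $\kappa(r):=C(N,\CT)\,\Gamma(1/r)$ is nondecreasing and tends to $0$ as $r\to0$. Suppose that $\kappa(r)\le1/2$. Choosing $v=u\chi_{\Omega\setminus B(x_0,\rho)}$ and letting $\rho\uparrow r$ shows that the left-hand side of \eqref{eq:min} is at most $C_0r^{N-1}$, where $C_0:=2(M\sigma_{N-1}+1)$. Thus \eqref{eq:quasi} is trivial if $\|e(v)\|_B^2>C_0r^{N-1}$. Otherwise it follows from \eqref{eq:min}, with $h(r):=2(C_0+1)\kappa(r)$. We set $h(r):=\infty$ when $\kappa(r)>1/2$. Then Theorem \ref{thm:af} and \eqref{eq:upper} give the first two assertions.

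Proposition \ref{prop:sobolev}, applied in balls which miss $J_u$, shows that $(u,\Omega\cap\overline{J_u})$ is a pair. Its strong energy equals the weak energy of $u$, as $J_u$ is essentially closed. On the other hand, for any pair $(v,L)$ with locally finite energy, the definition of $GSBD$ by slices gives $v\in GSBD^2_{\rm loc}(\Omega)$, and $\HH(J_v\setminus L)=0$. So the strong energy of $(v,L)$ is at least the weak energy of $v$, and the last assertion follows.
\end{proof}

\section{Density lower bound for quasiminimizers}\label{sec:density}

In this section, a \emph{quasiminimizer} is a configuration $(u,K)$ of either type in Theorem \ref{thm:af}, and
\[
G(x,r):=\|e(u)\|^2_{B(x,r)}+M^{-1}\HH\big(K\cap B(x,r)\big).
\]

\subsection{Decay of the energy}
We use only one kind of competitor. Let $B(x,r)\subset\Omega$, let $B=B(x,\rho)$ with $\rho<r$, and let $w\in W^{1,2}(B;\R^N)$. Set $z:=w$ in $B$ and $z:=u$ in $\Omega\setminus B$. We call a Borel set $\Sigma\subset\partial B$ \emph{admissible} for $w$ if
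\begin{itemize}
\item in the $GSBD$ setting, $\HH(J_z\cap\partial B\setminus\Sigma)=0$;
\item in the setting of pairs, $(z,L)$ with $L:=(K\setminus\overline B)\cup\Sigma$ is a topological competitor in $B(x,\rho')$ for all $\rho'\in(\rho,r)$.
\end{itemize}
In either case, we apply \eqref{eq:quasi} in $B(x,\rho')$ and let $\rho'\downarrow\rho$ to find
\begin{equation}\label{eq:compare}
G(x,\rho)\le\|e(w)\|_B^2+M\HH(\Sigma)+h(r)r^{N-1}.
\end{equation}
The whole sphere is always admissible. Taking $w=0$ and $\rho\uparrow r$, we obtain
\begin{equation}\label{eq:upper}
G(x,r)\le\big(M\sigma_{N-1}+h(r)\big)r^{N-1}.
\end{equation}
When the crack is small, a better choice of $w$ and $\Sigma$ gives the following estimate, which is proved in Subsection \ref{sec:decay}.

\begin{proposition}[Decay estimate]\label{prop:decay}
Let $\alpha:=1/(2N+2)$. There are a universal $\eps_1\in(0,1)$ and $C_1=C_1(N,\CT)$ such that the following holds. Let $(u,K)$ be a quasiminimizer and $B(x,r)\subset\Omega$. If $\HH(K\cap B(x,r))\le\eps r^{N-1}$ for some $\eps\in(0,\eps_1]$, then
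\[
G(x,\tau r)\le C_1\big(\tau^N+M^2\eps^\alpha\big)G(x,r)+2h(r)r^{N-1}\qquad\text{for all }\tau\in(0,1/8].
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:af}}
To reach every point of $J_u$, rather than almost every point, we use a criterion which is proved in Section \ref{sec:approx}.

\begin{lemma}\label{lem:nojump}
There is a universal $\eta>0$ with the following property. Let $u\in GSBD^2_{\rm loc}(\Omega)$ and $x\in\Omega$. If, for some radii $r_k\to0$,
\[
\HH\big(J_u\cap B(x,r_k)\big)\le\eta r_k^{N-1}\qquad\text{and}\qquad r_k\fint_{B(x,r_k)}|e(u)|\dd y\to0,
\]
then $x\notin J_u$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:af}]
We fix $\tau\in(0,1/8]$ with $C_1\tau\le1/4$. Then we fix $0<\eps\le\min\{\eps_1,\eta\}$ with
\[
C_1M^2\eps^\alpha\le\tau^{N-1}/4\qquad\text{and}\qquad\eps\tau^{1-N}<2^{1-N}\omega_{N-1},
\]
and an integer $k_0$ with $2^{-k_0}(M\sigma_{N-1}+1)\le\eps/(2M)$. We set
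\[
\eps_{\rm Ahlf}:=\frac{\eps\tau^{N-1}}{8M},\qquad C_{\rm Ahlf}^{-1}:=\eps\tau^{k_0(N-1)}.
\]

\textit{Step 1 (Iteration).} Suppose that \eqref{eq:lower} fails for a ball $B(x,r)\subset\Omega$ with $h(r)\le\eps_{\rm Ahlf}$. Let
\[
r_k:=\tau^kr,\qquad m_k:=r_k^{1-N}\HH\big(K\cap B(x,r_k)\big),\qquad\gamma_k:=r_k^{1-N}G(x,r_k).
\]
We claim that for all $k\ge0$
\begin{equation}\label{eq:induction}
\gamma_k\le2^{-k}(M\sigma_{N-1}+1)+\frac{\eps}{2M}\qquad\text{and}\qquad m_k\le\eps .
\end{equation}
The first inequality holds for $k=0$ by \eqref{eq:upper}. If it holds for some $k$, then so does the second: for $k\le k_0$ we have $m_k\le\tau^{-k(N-1)}m_0\le\eps$, and for $k>k_0$ we have $m_k\le M\gamma_k\le\eps$. Proposition \ref{prop:decay} then gives $\gamma_{k+1}\le\gamma_k/2+\eps/(4M)$, which yields the first inequality for $k+1$.

\textit{Step 2 (Conclusion).} In the $GSBD$ setting, \eqref{eq:induction} and H\"older's inequality give $r_k\fint_{B(x,r_k)}|e(u)|\dd y\le C(r_k\gamma_k)^{1/2}\to0$. So $x\notin J_u$ by Lemma \ref{lem:nojump}. For pairs, \eqref{eq:induction} gives $\HH(K\cap B(x,s))\le\eps\tau^{1-N}s^{N-1}$ for all $s\le r$. By (F4), the points of $K$ with this property form an $\HH$-negligible set, whose complement in $K$ is dense in $K$ because the pair is coral.

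In both cases, there is thus a dense subset of $K$ at whose points \eqref{eq:lower} holds for all the radii in question. Given $x_0\in\overline K$, we take $x_n\to x_0$ in this subset, apply \eqref{eq:lower} to $B(x_n,r-|x_n-x_0|)\subset B(x_0,r)$, and let $n\to\infty$. The last assertion of the theorem follows from \eqref{eq:lower} and the second part of (F4).
\end{proof}

\begin{remark}[Dependence on $M$]
{\normalfont
One can take $\eps=cM^{-4N-4}$ and $k_0\le C(1+\log M)$. Hence the theorem holds with $\eps_{\rm Ahlf}=cM^{-4N-5}$ and $C_{\rm Ahlf}\le CM^{C}$, for constants $c,C>0$ depending only on $N$ and $\CT$.}
\end{remark}

\subsection{Proof of the decay estimate}\label{sec:decay}
We rely on the next statement, whose proof is given in Section \ref{sec:approx}.

\begin{proposition}[Sobolev replacement]\label{prop:sobolev}
There are universal constants $\eps_0\in(0,1)$ and $C$ such that the following holds. Let $(u,K)$ be a configuration in $\Omega\supset B_1$ with $e(u)\in L^2(B_1)$ and $m:=\HH(K\cap B_1)\le\eps_0$. Then there are a Borel set $\omega$, \emph{depending only on $K$}, and $v\in W^{1,2}(B_{1/2};\R^N)$ such that
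\[
|\omega|\le Cm^{\frac N{N-1}},\qquad v=u\ \text{ a.e.\ in }B_{1/2}\setminus\omega,\qquad\|e(v)\|_{L^2(B_{1/2})}\le C\|e(u)\|_{L^2(B_1)}.
\]
If $K$ is relatively closed, then $B_1\setminus(K\cup\omega)$ is open.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Passing to $r^{-1/2}u(x+r\,\cdot)$, to $r^{-1}(K-x)$, and to the gauge $h(r\,\cdot)$, we may assume that $B(x,r)=B_1$. We may also assume $h(1)<\infty$, so that $G:=G(0,1)$ is finite. Let $s:=\eps^{2\alpha}$, and choose $\eps_1\le\eps_0$ so small that $s\le1/8$. Below, $C$ depends only on $N$ and $\CT$.

\textit{Step 1 (The competitor).} Let $m$, $\omega$, $v$ be as in Proposition \ref{prop:sobolev}. For pairs, let $F:=\omega\cup K$. In the $GSBD$ setting, let $F$ be the union of $\omega$ and the set of points where $\omega$ does not have Lebesgue density zero. In both cases $|F|=|\omega|\le C\eps^{1/(N-1)}m$. Since $m\le\eps$ and $m\le MG$, we get
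\begin{equation}\label{eq:F}
|F|\le C\eps\qquad\text{and}\qquad|F|\le CM\eps^\alpha G .
\end{equation}
By (F1), the field $D:=e(u)-e(v)$ vanishes a.e.\ in $B_{1/2}\setminus F$, and $\|D\|^2_{B_{1/2}}\le CG$. Fubini's theorem gives
\[
\int_{1/4}^{1/2}\HH(F\cap\partial B_\rho)\dd\rho\le|F|,\qquad\int_{1/4}^{1/2}\|D\|^2_{B_\rho\setminus B_{\rho-s}}\dd\rho\le s\|D\|^2_{B_{1/2}} .
\]
So we can fix $\rho\in(1/4,1/2)$ such that, with $\Sigma:=F\cap\partial B_\rho$,
\begin{equation}\label{eq:rho}
\HH(\Sigma)\le12|F|\qquad\text{and}\qquad\|D\|^2_{B_\rho\setminus B_{\rho-s}}\le CsG .
\end{equation}
Let $w$ minimize $\|e(\cdot)\|_{B_\rho}^2$ in $v+W^{1,2}_0(B_\rho;\R^N)$. Then
\begin{equation}\label{eq:w}
\|e(w)\|_{B_\rho}^2\le CG\qquad\text{and}\qquad\int_{B_\rho}\CT e(w):\big(e(v)-e(w)\big)\dd x=0 .
\end{equation}

\textit{Step 2 ($\Sigma$ is admissible for $w$).} Recall that $z$ is the extension of $w$ by $u$. Let $\tilde w\in W^{1,2}(B_{1/2};\R^N)$ be the extension of $w$ by $v$. Then $z=\tilde w$ a.e.\ in $B_{1/2}\setminus\omega$. In the $GSBD$ setting, $\omega$ has density zero at each point of $\partial B_\rho\setminus\Sigma$. Hence $J_z\cap\partial B_\rho\setminus\Sigma$ is contained in the negligible set $J_{\tilde w}$, as required.

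For pairs, the set $U:=B_{1/2}\setminus F$ is open and $K\cap\partial B_\rho\subset\Sigma$. Therefore $L=(K\setminus\overline{B_\rho})\cup\Sigma$ is relatively closed. The open sets $B_\rho$, $U$, and $\Omega\setminus(K\cup\overline{B_\rho})$ cover $\Omega\setminus L$, and $z$ is of class $W^{1,2}_{\rm loc}$ on each of them. So $(z,L)$ is a pair.

Next, let $V$ be a component of $\Omega\setminus K$ which meets $U$. We claim that $U\subset V$. Fix a vector $b\neq0$ and apply Proposition \ref{prop:sobolev} to the pair $(b\chi_V,K)$, which has zero strain and the same set $\omega$. We find that $b\chi_V$ agrees with a rigid motion a.e.\ in $U$, hence everywhere in $U$ by continuity. This rigid motion equals $b$ on the nonempty open set $U\cap V$, so it is constant, and the claim follows.

Now consider a path in $\Omega\setminus L$ with endpoints outside $\overline{B_\rho}$. If it misses $\overline{B_\rho}$, it misses $K$. Otherwise, its first and last points in $\overline{B_\rho}$ lie in $\partial B_\rho\setminus\Sigma\subset V$, and it misses $K$ before the first and after the last. Both endpoints then lie in $V$. In either case they are connected in $\Omega\setminus K$, which is the topological condition.

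\textit{Step 3 (Energy comparison).} By the identity in \eqref{eq:w},
\[
\|e(u)\|_{B_\rho}^2-\|e(w)\|_{B_\rho}^2=\|e(u)-e(w)\|_{B_\rho}^2+2\int_{B_\rho}\CT e(w):D\dd x .
\]
By (F3), $|e(w)|^2\le Cs^{-N}G$ in $B_{\rho-s}$. Together with \eqref{eq:F}--\eqref{eq:w} and the choice of $s$, this gives
\begin{align*}
\Big|\int_{B_\rho}\CT e(w):D\dd x\Big|&\le\|e(w)\|_{F\cap B_{\rho-s}}\|D\|_{B_\rho}+\|e(w)\|_{B_\rho}\|D\|_{B_\rho\setminus B_{\rho-s}}\\
&\le C\big(s^{-N/2}\eps^{1/2}+s^{1/2}\big)G\le C\eps^\alpha G .
\end{align*}
Since $M\HH(\Sigma)\le CM^2\eps^\alpha G$, inequality \eqref{eq:compare} becomes
\[
\|e(u)-e(w)\|_{B_\rho}^2+M^{-1}\HH(K\cap B_\rho)\le CM^2\eps^\alpha G+h(1).
\]
Finally, $|e(w)|^2\le CG$ in $B_{1/8}$ by (F3). For $\tau\le1/8$ we conclude that
\begin{align*}
G(0,\tau)&\le2\|e(w)\|_{B_\tau}^2+2\|e(u)-e(w)\|_{B_\rho}^2+M^{-1}\HH(K\cap B_\rho)\\
&\le C\big(\tau^N+M^2\eps^\alpha\big)G+2h(1).\qedhere
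\end{align*}
\end{proof}

\section{Approximation of functions with a small crack}\label{sec:approx}

It remains to prove Lemma \ref{lem:nojump} and Proposition \ref{prop:sobolev}. Here $(u,K)$ is any configuration, $u$ is a Borel representative, and all constants are universal. For a ball $B$ we set $\lambda_B:=\fint_B|e(u)|\dd x$. We will use that every affine map $a$ satisfies
\begin{equation}\label{eq:affine}
\sup_B|a|\le C\sup_S|a|\qquad\text{if }S\subset B\text{ and }|S|\ge|B|/4 .
\end{equation}
Indeed, if $a$ is scalar and nonconstant, then $S$ lies in a slab of width $2\sup_S|a|/|\nabla a|$, and this width must be at least a fixed fraction of the radius of $B$.

\begin{lemma}[Affine approximation]\label{lem:affine}
There are universal constants $\eta>0$ and $C$ such that the following holds. Call a ball $B=B(x,r)\subset\subset\Omega$ \emph{good} if $\HH(K\cap B)\le\eta r^{N-1}$.
\begin{enumerate}
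\item[(i)] For each good ball there are an affine map $\ell_B$ and a Borel set $S_B\subset B$ with
\[
|B\setminus S_B|\le5^{-N}|B|,\qquad|e(\ell_B)|\le C\lambda_B,\qquad|u-\ell_B|\le Cr\lambda_B\ \text{ on }S_B .
\]
\item[(ii)] Let the balls $B(x,r_k)$ be good, with $r_k\to0$ and $r_k\lambda_{B(x,r_k)}\to0$. If $u$ has approximate limit $b$ at $x$ in some half-space, then $\ell_{B(x,r_k)}(x)\to b$.
\end{enumerate}
\end{lemma}

Lemma \ref{lem:nojump} follows at once: by (ii), any two one-sided approximate limits at $x$ coincide.

\begin{proof}
For (i) we may assume $B=B_1$, after replacing $u$ by $r^{-1}u(x+r\,\cdot)$. Put $\Lambda:=2\lambda_B/\eta$. Until $\eta$ is fixed, constants do not depend on it.

\textit{Step 1 (Most segments are little stretched).} We show that the symmetric set
\[
Z:=\big\{(x,y)\in B\times B\colon|(u(x)-u(y))\cdot(x-y)|>\Lambda\big\}
\]
has measure at most $C\eta$. Fix $\zeta\in B_2\setminus\{0\}$, and discard the chords of $B$ parallel to $\zeta$ which meet $K$ or along which the integral of $|e(u)|$ exceeds $\Lambda/2$. Orthogonal projection does not increase $\HH$. By this and Chebyshev's inequality, the discarded chords project onto a subset of $\zeta^\perp$ of measure at most $\eta+\omega_N\eta$. So they fill a volume of at most $C\eta$. On almost every other chord, the essential oscillation of $u\cdot\zeta$ is at most $|\zeta|\Lambda/2\le\Lambda$, by (F1). Thus $|\{x\colon(x,x+\zeta)\in Z\}|\le C\eta$, and we integrate over $\zeta$.

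\textit{Step 2 (Choice of a simplex).} Let $e_1,\dots,e_N$ be the canonical basis and $c:=1/(8N)$. For any $p_0\in B_c$ and $p_i\in B(e_i/2,c)$, $1\le i\le N$, the matrix with columns $p_i-p_0$ has an inverse of operator norm at most $4$. Write $Z_p:=\{x\colon(x,p)\in Z\}$. By Step 1, the average of
\[
\sum_{0\le i<j\le N}\chi_Z(p_i,p_j)+\frac{5^N}{|B|}\sum_{i=0}^N|Z_{p_i}|
\]
over all such $(p_0,\dots,p_N)$ is at most $C\eta$. We fix $\eta$ so that $C\eta<1$, and choose points for which this expression is less than $1$. Then no $(p_i,p_j)$ belongs to $Z$, and $S_B:=B\setminus\bigcup_iZ_{p_i}$ satisfies $|B\setminus S_B|\le5^{-N}|B|$.

\textit{Step 3 (Interpolation).} Let $\ell=\ell_B$ be the affine map with $\ell(p_i)=u(p_i)$ for all $i$. Then $|e(\ell)(p_i-p_j)\cdot(p_i-p_j)|\le\Lambda$ for all $i,j$. Polarization gives $|e(\ell)(p_i-p_0)\cdot(p_j-p_0)|\le3\Lambda/2$, whence $|e(\ell)|\le C\Lambda$. For $x\in S_B$ and $0\le i\le N$, the number
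\[
(u(x)-\ell(x))\cdot(x-p_i)=(u(x)-u(p_i))\cdot(x-p_i)-e(\ell)(x-p_i)\cdot(x-p_i)
\]
is therefore at most $C\Lambda$ in modulus. Taking differences, we get $|(u(x)-\ell(x))\cdot(p_i-p_0)|\le C\Lambda$ for all $i$. Hence $|u(x)-\ell(x)|\le C\Lambda$, which proves (i).

\textit{Step 4 (Proof of (ii)).} Let $\kappa>0$ and $B=B(x,r_k)$. Since $1/2-5^{-N}>1/4$, the set $S_B\cap\{|u-b|\le\kappa\}$ has measure at least $|B|/4$ for large $k$. By (i) and \eqref{eq:affine}, $|\ell_B(x)-b|\le C(\kappa+r_k\lambda_B)$. We let $k\to\infty$ and then $\kappa\to0$.
\end{proof}

We now glue the maps $\ell_B$, using balls just large enough to guarantee that they are good.

\begin{proof}[Proof of Proposition \ref{prop:sobolev}]
\textit{Step 1 (The exceptional set).} Define
\[
P(x):=\int_{K\cap B_1}|x-y|^{1-N}\dd\HH(y),\qquad\omega:=\{x\in\R^N\colon P(x)\ge6^{1-N}\eta\}.
\]
The set $\omega$ is bounded and Borel. Among sets of given volume, the integral of $|\cdot-y|^{1-N}$ is largest for a ball centered at $y$. Hence
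\[
6^{1-N}\eta\,|\omega|\le\int_\omega P\dd x\le Cm|\omega|^{1/N},
\]
that is, $|\omega|\le Cm^{N/(N-1)}$. We choose $\eps_0$ so that $|\omega|\le|B_{1/4}|$, which forces $\dist(\cdot,\R^N\setminus\omega)\le1/4$. If $K$ is relatively closed, then $P$ is continuous on $B_1\setminus K$, so $B_1\setminus(K\cup\omega)$ is open.

\textit{Step 2 (Covering by good balls).} For $t\in(0,1/4)$, consider the $\frac1{10}$-Lipschitz function
\[
\delta(x):=\tfrac1{10}\big(t+\dist(x,\R^N\setminus\omega)\big)\in\big[\tfrac t{10},\tfrac1{20}\big).
\]
Every ball $B(x,r)$ with $x\in B_{1/2}$ and $2\delta(x)\le r\le5\delta(x)$ is good. Indeed, it lies in $B_{3/4}$, and there is $y\notin\omega$ with $|x-y|<10\delta(x)\le5r$. Thus
\[
\HH\big(K\cap B(x,r)\big)\le(6r)^{N-1}P(y)\le\eta r^{N-1}.
\]
By Vitali's lemma there are finitely many points $x_i\in B_{1/2}$ such that, with $\delta_i:=\delta(x_i)$, the balls $B(x_i,\delta_i/5)$ are disjoint and the balls $B(x_i,\delta_i)$ cover $B_{1/2}$. We work with the good balls
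\[
Q_i:=B(x_i,2\delta_i)\qquad\text{and}\qquad Q(x):=B(x,5\delta(x)),\quad x\in B_{1/2}.
\]
If $x\in Q_i\cap B_{1/2}$, then $\frac45\delta_i\le\delta(x)\le\frac65\delta_i$, and therefore
\begin{equation}\label{eq:nested}
Q_i\subset Q(x)\qquad\text{and}\qquad|Q(x)|\le3^N|Q_i| .
\end{equation}
Comparing volumes, we see that $x$ belongs to at most $30^N$ of the $Q_i$. So there is a smooth partition of unity $(\varphi_i)_i$ on $B_{1/2}$ with $\varphi_i=0$ outside $Q_i$ and $|\nabla\varphi_i|\le C/\delta$. We set
\[
v_t:=\sum\nolimits_i\varphi_i\,\ell_{Q_i}\qquad\text{in }B_{1/2}.
\]

\textit{Step 3 (Strain of $v_t$).} Let $\lambda^*$ be the Hardy--Littlewood maximal function of $|e(u)|\chi_{B_1}$, and let $x\in Q_i\cap B_{1/2}$. By \eqref{eq:nested}, we have $\lambda_{Q_i}\le3^N\lambda_{Q(x)}\le3^N\lambda^*(x)$ and
\[
|S_{Q_i}\cap S_{Q(x)}|\ge\big(1-5^{-N}(1+3^N)\big)|Q_i|\ge|Q_i|/2 .
\]
On this intersection, both $\ell_{Q_i}$ and $\ell_{Q(x)}$ are within $C\delta(x)\lambda^*(x)$ of $u$. Hence \eqref{eq:affine} gives
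\begin{equation}\label{eq:neighbors}
|\ell_{Q_i}(x)-\ell_{Q(x)}(x)|\le C\delta(x)\lambda^*(x).
\end{equation}
As $\sum_i\nabla\varphi_i=0$, we can write
\[
e(v_t)(x)=\sum\nolimits_i\varphi_i(x)\,e(\ell_{Q_i})+\sum\nolimits_i\big(\ell_{Q_i}(x)-\ell_{Q(x)}(x)\big)\odot\nabla\varphi_i(x).
\]
It follows that $|e(v_t)|\le C\lambda^*$ in $B_{1/2}$, and the maximal theorem yields
\begin{equation}\label{eq:vt}
\|e(v_t)\|_{L^2(B_{1/2})}\le C\|e(u)\|_{L^2(B_1)}\qquad\text{for all }t\in(0,1/4).
\end{equation}

\textit{Step 4 (The limit $t\to0$).} For $x\in B_{1/2}\setminus\omega$ we have $Q(x)=B(x,t/2)$, and \eqref{eq:neighbors} gives $|v_t(x)-\ell_{B(x,t/2)}(x)|\le Ct\lambda^*(x)$. At almost every such point, $\lambda^*(x)$ is finite and $u$ has approximate limit $u(x)$. Lemma \ref{lem:affine}(ii) thus shows that $v_t\to u$ a.e.\ in $B_{1/2}\setminus\omega$.

By \eqref{eq:vt} and (F2), there are rigid motions $a_t$ such that, along a sequence $t\to0$, the functions $v_t-a_t$ converge weakly in $W^{1,2}(B_{1/2};\R^N)$ and almost everywhere. Then $a_t$ converges a.e.\ in $B_{1/2}\setminus\omega$. This set has positive measure, so $a_t$ converges at $N+1$ affinely independent points, and hence in the space of affine maps. Therefore $v_t$ itself converges, weakly and a.e., to some $v\in W^{1,2}(B_{1/2};\R^N)$. This function equals $u$ a.e.\ in $B_{1/2}\setminus\omega$ and inherits the bound \eqref{eq:vt}.
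\end{proof}

\end{document}
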